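\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\sN}{\mathsf N}
\newcommand{\sM}{\mathsf M}
\newcommand{\sD}{\mathsf D}
\newcommand{\sG}{\mathsf G}
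\newcommand{\ddt}{\frac{d}{dt}}

\title[Thermalization for the hard-rod Navier--Stokes equation]
{Global well-posedness and thermalization for the Navier--Stokes equation of the hard-rod gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Navier--Stokes equation of generalized hydrodynamics for hard
rods on a ring in an external potential. For nearly homogeneous data with an
arbitrary smooth velocity distribution of compact support, and for every
sufficiently weak nonconstant potential, the solution is global and converges
exponentially fast to the Gibbs state with the same mass and energy. Global
existence and thermalization also hold near the Gibbs states of any
nonconstant potential. For large data and arbitrary potentials we prove local
well-posedness, and we show that only a degeneration of the density or of the
mean relative speed can prevent global existence and thermalization.
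\end{abstract}

\maketitle

\section{Introduction}

A one-dimensional integrable gas has infinitely many conserved quantities and
does not relax to thermal equilibrium by itself, as the quantum Newton's cradle
experiment illustrates \cite{KWW}. Its motion on large scales is described by
generalized hydrodynamics \cite{BCDF,CDY}, a system with one conservation law
for each velocity, to which one can add an external force \cite{DY} and a
Navier--Stokes term \cite{DBD}. Bastianello, De Luca, Doyon and De Nardis
\cite{BDDD} predicted that these two terms together drive the solution to the
Gibbs state fixed by the initial mass and energy. This \emph{thermalization
via diffusion} is supported by the entropy inequality, by a classification of
stationary solutions and by numerical experiments.

This paper deals with the classical example, the gas of hard rods of length
$a>0$. On the ring $\T_L=\R/L\mathbb Z$ with a potential
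$V\in C^\infty(\T_L)$, the density $f(t,x,v)\gs0$ of rods with velocity
$v\in\R$ satisfies
\begin{equation}\label{eq.main}
\begin{aligned}
 &f_t+\partial_x\Big(\frac{v-a\rho u}{1-a\rho}\,f\Big)-V'f_v\\
 &\qquad=\partial_x\Big(\frac{a^2}{2(1-a\rho)}\int_\R|v-w|
 \big(f(w)f_x(v)-f(v)f_x(w)\big)\,dw\Big),
\end{aligned}
\end{equation}
with $f|_{t=0}=f_0$, where $\rho=\int f\,dv$ and $\rho u=\int vf\,dv$; see
\cite[(47)--(48)]{DS} and \cite[(11)]{Bu}. Among the functionals
\[
 N=\iint f,\qquad W=\iint\Big(\frac{v^2}2+V\Big)f,\qquad
 S=\iint f\log\frac f{1-a\rho},
\]
the mass $N$ and the energy $W$ are conserved, and the entropy $S$ does not
increase. The Gibbs states are the stationary solutions
\begin{equation}\label{eq.gibbs}
 f_*=\rho_*(x)M_\beta(v),\qquad
 M_\beta=\sqrt{\beta/2\pi}\,e^{-\beta v^2/2},\qquad
 \Phi'(\rho_*)+\beta V=\text{const},
\end{equation}
where $\Phi(\rho)=\rho\log\frac\rho{1-a\rho}$. Exactly one of them has the mass
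and the energy of $f_0$ (see the appendix), and $f_*$ and $\beta$ will refer to
it. If $V$ is constant, every homogeneous profile $f(v)$ is stationary as well.

The hydrodynamics of hard rods goes back to Percus \cite{Pe}. The Euler part of
\eqref{eq.main} was derived in \cite{BDS} and the diffusive term in
\cite{Sp,BS}. The entropy production was computed in \cite{DS}. Stationary
states in a trap were discussed in \cite{BDDD,Bu}, and numerical studies can be
found in \cite{BCD,CBM}. H\"ubner and Doyon \cite{HD} solved the Cauchy problem
of generalized hydrodynamics without force and diffusion. The right-hand side
of \eqref{eq.main} is a version of cross-diffusion with size exclusion, with a
continuum of species. For finitely many species and constant total density,
see \cite{HB} for weak solutions of such systems and \cite{BBEP} for strong
solutions when the exchange rates are nearly equal. We know of no earlier
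well-posedness or convergence theorem for \eqref{eq.main}.

Our first result proves thermalization for every sufficiently weak nonconstant
potential, starting from nearly homogeneous data whose velocity distribution
may be arbitrarily far from a Maxwellian. It also covers arbitrary potentials
near equilibrium. The other results concern large data. Like the conditional
results for the Boltzmann equation \cite{DV,IS}, they assume a priori bounds,
which here involve only velocity averages.

There are three difficulties. The diffusion is quasilinear, it is nonlocal in
$v$ at top order, and it does not act on $\rho$. The force loses a derivative
in $v$, and over the long time needed for thermalization the velocity profile
changes by order one, with only the entropy and the energy to control it.
Finally, energy could escape to large velocities, and the limit would then have
the wrong temperature.

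We first pass to the quotient $g=f/\rho$, which separates the hyperbolic
unknown $\rho$ from a parabolic one. Quotients of conserved densities are a
common device for mixtures; see \cite{HL} for two-phase flows. The main
observation is that the diffusion operator, written for the distribution
function of $g$, is coercive in a \emph{fixed} weighted $L^2$ space and produces
no quadratic gradient term. This yields an $H^1$ estimate which needs neither
smallness nor regularity in $v$. The gradient of the density is controlled by
an effective velocity in the manner of Kanel' \cite{Ka} and Bresch--Desjardins
\cite{BD}, built here from an explicit solution of the adjoint equation. The
escape of energy is excluded by showing that fast rods are slowed down on
average.

We write $\jv=1+|v|$. The letters $C$ and $c$ denote positive constants, and
$A\approx B$ means $cB\ls A\ls CB$. The Wasserstein distance $d_1$ of two
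probability densities on $\R$ is the $L^1$ distance of their distribution
functions.

\begin{definition}
For $\kappa>0$, let $\G_\kappa$ be the set of $f\gs0$ with $0<a\rho<1$ such
that $e^{\kappa'v^2}f\in H^s(\T_L\times\R)$ for all $s$ and all
$\kappa'<\kappa$. A \emph{smooth solution} is a solution with values in
$\G_\kappa$ which is continuous in time for each of these norms.
\end{definition}

\begin{definition}
Let $\sigma=\rho^{-1}-a$ be the mean gap between rods and let
$K(v)=\rho^{-1}\int|v-w|f(w)\,dw$ be the mean relative speed. We say that $f$
satisfies $(H_\Lambda)$ if, for all $x$ and $v$,
\[
 \Lambda^{-1}\ls\sigma\ls\Lambda,\qquad \Lambda^{-1}\jv\ls K\ls\Lambda\jv .
\]
\end{definition}

Up to the value of $\Lambda$, the second condition says that $\int|v|g\,dv$ is
bounded above and that $\iint|v-w|g(v)g(w)$ is bounded below. Each element of
$\G_\kappa$ satisfies $(H_\Lambda)$ for some $\Lambda$. We put
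$\hat f_0=L^{-1}\int f_0\,dx$.

\begin{theorem}[Global well-posedness and thermalization]\label{thm.1}
Let $a,L,N>0$ with $aN<L$, and let $B\gs1$. There exists $\eta>0$ with the
following property. Let $\|V\|_{C^2}\ls B$, and let $f_0\in\G_\kappa$ have mass
$N$ and satisfy $(H_B)$ and
\begin{equation}\label{eq.data}
 \iint\Big((v^2+|\log f_0|)f_0+\jv\frac{|\partial_xf_0|^2}{f_0}\Big)\ls B .
\end{equation}
Assume that one of the following conditions holds:
\[
 \text{\rm(a)}\quad\|V'\|_{C^1}+\|f_0-\hat f_0\|_{L^1}\ls\eta,\qquad\qquad
 \text{\rm(b)}\quad S(f_0)-S(f_*)\ls\eta .
\]

{\rm(i)} Existence: \eqref{eq.main} has a unique global smooth solution, and it
satisfies $(H_\Lambda)$ for all $t\gs0$ with a fixed $\Lambda$.

{\rm(ii)} Large time: if $V$ is not constant, then
\begin{equation}\label{eq.weak}
 \lim_{t\to\infty}\ \sup_x\big(|\rho-\rho_*|+d_1(f/\rho,M_\beta)\big)=0 .
\end{equation}
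If moreover $\kappa>\beta/4$, for instance if $f_0$ has compact support, then
\begin{equation}\label{eq.exp}
 \iint\frac{|f(t)-f_*|^2}{M_\beta}\,dx\,dv\ls Ce^{-ct},
\end{equation}
with constants depending on $V$ and $f_0$. If $V$ is constant, then
$f(t)\to\hat f_0$ in $L^1$.
\end{theorem}

The next two theorems have no smallness assumption.

\begin{theorem}[Local well-posedness and continuation]\label{thm.2}
For every $V$ and every $f_0\in\G_\kappa$, \eqref{eq.main} has a unique maximal
smooth solution on an interval $[0,T^*)$. If it satisfies $(H_\Lambda)$ on
$[0,T^*)$ for some $\Lambda$, then $T^*=\infty$.
\end{theorem}

\begin{theorem}[Thermalization for general data]\label{thm.3}
Conclusion {\rm(ii)} of Theorem \ref{thm.1} holds for every $V$ and every
smooth solution which satisfies $(H_\Lambda)$ on $[0,\infty)$ for some
$\Lambda$.
\end{theorem}

\begin{remark}
If $f$ is a solution for $V$, then $\lambda^{-1}f(\lambda t,x,v/\lambda)$ is a
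solution for $\lambda^2V$. Hence, for \emph{any} nonconstant $V$ and any
homogeneous $f_0\in\G_\kappa$, the data $\lambda^{-1}f_0(v/\lambda)$ thermalize
when $\lambda$ is large. This includes the two-peaked profiles of Newton's
cradle.
\end{remark}

\begin{remark}
We do not decide whether $(H_\Lambda)$ can fail for large data, and $\eta$ is
not claimed to be uniform in the size of the system. The theorems are about the
equation \eqref{eq.main}. Far from equilibrium, the particle system has further
corrections of diffusive order \cite{HBDD}.
\end{remark}

Section \ref{sec.global} contains the change of unknowns, the a priori
estimates and the proof of Theorem \ref{thm.1}(i). Theorem \ref{thm.3}, and
with it Theorem \ref{thm.1}(ii), is proved in Section \ref{sec.therm}. Theorem
\ref{thm.2} is proved in Section \ref{sec.local}, which uses only Subsections
\ref{sub.ref} and \ref{sub.apriori}. The appendix collects facts on Gibbs
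states and Gaussian weights.

\section{Global well-posedness}\label{sec.global}

\subsection{Reformulation of the equation}\label{sub.ref}

Let $f$ be a smooth solution. Integration in $v$ gives $\rho_t+(\rho u)_x=0$,
so we may use the mass coordinate $m\in\T_N$, defined by $x=X(t,m)$ with
$X_t=u$ and $X_m=a+\sigma$. Put
\[
 K[h](v)=\int|v-w|h(w)\,dw,\qquad J(h,\tilde h)=K[h]\tilde h-hK[\tilde h].
\]
Then $K=K[g]$, $u=\int vg\,dv$, and \eqref{eq.main} is equivalent to
\begin{equation}\label{eq.lag}
\left\{\begin{aligned}
 &\sigma_t=u_m,\qquad X_t=u,\\
 &g_t+Eg_v+\partial_m\Big(\frac{v-u}\sigma\,g\Big)
  =\partial_m\big(\mu J(g,g_m)\big),
\end{aligned}\right.
\end{equation}
where $E=-V'(X)$ and $\mu=a^2/(2\sigma(a+\sigma)^2)$.

Write $I_-\phi(v)=\int_{-\infty}^v\phi$ and $I_+\phi(v)=\int_v^\infty\phi$, and
define
\begin{gather*}
 F=I_-g,\qquad \Theta=\mathbf 1_{v>0}-F,\qquad P=I_+\big((v-u)g\big)\gs0,\\
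 \B_F\phi=K\phi+(1-F)I_-\phi+FI_+\phi .
\end{gather*}
We have $K_v=2F-1$ and $K[\phi_v]=I_-\phi-I_+\phi$, and therefore
$\partial_v\B_F\phi=J(g,\phi_v)$. Since $J(g_m,g_m)=0$, integrating
\eqref{eq.lag} in $v$ gives
\begin{equation}\label{eq.F}
 F_t+Eg-\partial_m(P/\sigma)=\partial_m(\mu\B_FF_m)=\B_F\Gamma,
 \qquad \Gamma:=(\mu F_m)_m .
\end{equation}
Note also that $u_m=-\int F_m\,dv$ and $K_m=I_-F_m-I_+F_m$.

\begin{lemma}\label{lem.B}
Let $g$ be a probability density with $k=\int|v|g<\infty$. Let $R\gs4k$ and
$\omega=\max(|v|,R)$. If $\jv\phi\in L^2(\R)$, then
$\|\B_F\phi\|_{L^2}\ls C(k)\|\jv\phi\|_{L^2}$ and
\begin{gather}
 \int\omega\,\phi\,\B_F\phi\gs\int\omega K\phi^2,\label{eq.coerc}\\
 2\int K^{-2}\B_F\phi=\int K^{-2}\int\phi,\qquad \int K^{-2}P=1.\label{eq.adj}
\end{gather}
\end{lemma}

\begin{proof}
Let $\phi_\pm=I_\pm\phi$, $\ell=\phi_-+\phi_+=\int\phi$ and
$n=(1-F)\phi_-+F\phi_+$. For $\pm v>0$ we have
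$n=\phi_\pm+\Theta(\phi_--\phi_+)$. The $L^2$ bound follows from Hardy's
inequality $\|\phi_\pm\|_{L^2(\R_\pm)}\ls2\|v\phi\|_{L^2}$ and from
$\|\Theta\|_{L^2}^2\ls\|\Theta\|_{L^1}=k$.

Since $2\phi n=(1-F)(\phi_-^2)'-F(\phi_+^2)'$, an integration by parts gives
\[
 2\int\omega\phi n=\int\omega g(\phi_-^2+\phi_+^2)
 +\int\omega'\big(F\phi_+^2-(1-F)\phi_-^2\big).
\]
The boundary terms vanish because $v\Theta$ and $v\phi_\pm^2$ tend to zero at
$\pm\infty$. The first integral is at least $R\ell^2/2$. For $v>R$ we have
$1-F\ls1/4$ and $\phi_-^2\ls2\phi_+^2+2\ell^2$, so the second integrand is at
least $-2|\Theta|\ell^2$. The same holds for $v<-R$. The sum is thus at least
$(R/2-2k)\ell^2\gs0$, which proves \eqref{eq.coerc}. Finally,
\[
 2\B_F\phi=K^2\Big(\frac{\phi_--\phi_+}K\Big)'+\ell,\qquad
 2P=K-(v-u)K'=K^2\Big(\frac{v-u}K\Big)',
\]
and \eqref{eq.adj} follows because $K/|v|\to1$ at infinity.
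\end{proof}

In the new variables, $W=\int(\frac12\int v^2g\,dv+V(X))\,dm$ and
$S=\int(\int g\log g\,dv-\log\sigma)\,dm$. The conservation of $W$ is immediate
from \eqref{eq.lag}. Using $\int(v-u)g_m\,dv=u_m$ and
$-\int K_mg_m\,dv=2\int F_m^2\,dv$, we find
\begin{equation}\label{eq.H}
 \ddt S=-D,\qquad D=\iint\mu\Big(K\frac{g_m^2}g+2F_m^2\Big)\,dm\,dv .
\end{equation}
Zeros of $g$ cause no trouble: one replaces $\log g$ by $\log(g+\eps)$ and uses
$g_m^2\ls2g\sup_m|g_{mm}|$ to let $\eps\to0$. Since $\int\sigma\,dm$ is
constant, $S$ is bounded below in terms of the energy. Hence
\begin{equation}\label{eq.basic}
 \iint(v^2+|\log g|)g+\int_0^tD\ls C ,
\end{equation}
where $C$ depends only on $a,L,N$ and upper bounds for $\|V\|_{L^\infty}$, $W$
and $S(f_0)$.

\subsection{A priori estimates}\label{sub.apriori}

In this subsection the solution satisfies $(H_\Lambda)$ on $[0,T)$. Constants
depend on $\Lambda$, on a bound for $\|V\|_{C^2}$ and on the quantities just
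listed, but not on $T$. A bar denotes the average over $m$, and $\|\cdot\|$ is
the $L^2$ norm in $m$ or in $(m,v)$. We take $R=4\Lambda$ in Lemma \ref{lem.B}
and put $\delta=\|V'\|_{C^1}$, so that $|E|+|E_m|\ls C\delta$. Let
\[
 Y=\iint\mu\omega F_m^2,\qquad Z=\|\jv F_m\|^2,\qquad Q=\|\jv\Gamma\|^2,
 \qquad d=\iint|F-\bar F| .
\]
By $(H_\Lambda)$, \eqref{eq.basic} and Chebyshev's inequality,
\begin{equation}\label{eq.tail}
 |u|+\jv|\Theta|+\int|\Theta|\,dv+\jv^2\int|\Theta|\,dm+d\ls C .
\end{equation}

\begin{lemma}\label{lem.aux}
For every $\eps>0$,
\begin{gather}
 Y+\sup_m\|F-\bar F\|_{L^1_v}^2+\Big(\iint\jv g|F_m|\Big)^2\ls CD,\qquad
 \sup_m\|P\|_{L^2_v}^2\ls C(1+D),\label{eq.aux1}\\
 Y+\|P_m\|^2\ls CZ,\qquad
 Z+\|K_m\|_\infty^2+\|u_m\|_\infty^2\ls\min(CQ,\ \eps Q+C_\eps d).
 \label{eq.aux2}
\end{gather}
\end{lemma}

\begin{proof}
Let $i(m)=\int\jv g_m^2/g\,dv$ and $j(m,v)=\int_{|w|\gs|v|}g_m^2/g\,dw$. Then
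$\int i\,dm\ls CD$ and $\jv j+\int j\,dv\ls Ci$. The Cauchy--Schwarz inequality
gives $F_m^2\ls|\Theta|j$. By \eqref{eq.tail},
\[
 \jv^2F_m^2+\int\jv F_m^2\,dv+\Big(\int|F_m|\,dv\Big)^2\ls Ci ,
\]
which implies the first estimate in \eqref{eq.aux1}. Moreover,
\[
 \sup_m|\Theta|\ls|\bar\Theta|+\Big(\int|\Theta|\,dm\int j\,dm\Big)^{1/2},
\]
so that $\int\jv^2\sup_m\Theta^2\,dv\ls C(1+D)$. Since
$P=(v-u)\Theta\pm I_\pm\Theta$ for $\pm v>0$, Hardy's inequality gives the
second estimate.

The bound on $P_m=(1-F)I_-F_m-FI_+F_m-(v-u)F_m$ is proved like the $L^2$ bound
in Lemma \ref{lem.B}. Now fix $v$ and take norms in $m$ only. The function
$\mu F_m$ has a zero, and $\int\mu F_m^2=-\int(F-\bar F)\Gamma$. Hence
$\|F_m\|_\infty\ls C\|\Gamma\|$ and
\begin{gather*}
 \|F_m\|_\infty^2\ls C\|F_m\|\|\Gamma\|,\qquad
 \|F_m\|^2\ls C\|F-\bar F\|\|\Gamma\|,\\
 \|F-\bar F\|^2\ls C\|F-\bar F\|_{L^1}\|\Gamma\| .
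\end{gather*}
Thus $\|F_m\|_\infty^2\ls\eps\|\Gamma\|^2+C_\eps\|F-\bar F\|_{L^1}^2$. We
multiply by $\jv^2$, integrate in $v$, and use $\jv^2\|F-\bar F\|_{L^1}\ls C$.
Since $|K_m|$ and $|u_m|$ are at most $\int|F_m|\,dv$, we obtain
\eqref{eq.aux2}.
\end{proof}

\begin{proposition}\label{prop.main}
There is a functional $\E\approx Y+\|\sigma_m\|^2$ such that
\begin{equation}\label{eq.E}
 \ddt\E+c(\E+Q)\ls CD\E+C(d+\delta+\delta D).
\end{equation}
Consequently, for $0\ls t<T$,
\begin{gather}
 \E(t)\ls Ce^{-ct}\E(0)+C\int_0^te^{-c(t-s)}d(s)\,ds+C\delta,\label{eq.E1}\\
 \E(t)+\int_t^{\min(t+1,T)}Q\ls C(1+\E(0)).\label{eq.E2}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: Estimate for the velocity distribution.} Let $z=\mu\sigma_m$.
Multiplying \eqref{eq.F} by $-\omega\Gamma$, we get
\[
 \frac12\ddt Y+\iint\omega\Gamma\B_F\Gamma
 =\frac12\iint\mu'(\sigma)u_m\omega F_m^2
 -\iint\omega\Gamma\,\partial_m(P/\sigma)+\iint\omega Eg\Gamma .
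\]
The integral on the left is at least $cQ$ by \eqref{eq.coerc}. By Lemma
\ref{lem.aux}, the first term on the right is at most
$C\sqrt Q\,Y\ls\eps Q+C_\eps DY$, and the second is at most
$C\sqrt Q\,(\sqrt Z+\sqrt{1+D}\,\|z\|)$. In the force term we integrate by parts
in $m$ and then in $v$, using $g_m=\partial_vF_m$:
\[
 \iint\omega Eg\Gamma=-\iint\mu\omega E_mgF_m+\frac12\iint\mu\omega'EF_m^2
 \ls C\delta\sqrt D+CZ .
\]
Therefore
\begin{equation}\label{eq.Y}
 \ddt Y+cQ\ls CDY+C(1+D)\|z\|^2+CZ+C\delta\sqrt D .
\end{equation}

\emph{Step 2: Estimate for the density.} We have
$z_t=(\mu u_m)_m=-\int\Gamma\,dv$. Define
\[
 \varphi=\frac{\bar K^{-2}}{\int\bar K^{-2}dv},\qquad
 b=2\int\varphi\,(F-\bar F)\,dv,\qquad y=z+b .
\]
By \eqref{eq.adj} for $\bar g$, we have
$2\int\varphi\,\B_{\bar F}\Gamma\,dv=\int\Gamma\,dv$. Hence \eqref{eq.F} gives
$y_t=-\lambda z+\mathcal R$, with
$\lambda=\frac2{\mu\sigma^2}\int\varphi P\,dv$ and
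\[
 \mathcal R=2\int\Big[\varphi\Big(\frac{P_m}\sigma+(\B_F-\B_{\bar F})\Gamma
 -Eg+\overline{Eg}\Big)+\varphi_t(F-\bar F)\Big]dv .
\]
Since $\varphi\approx K^{-2}$ and $P\gs0$, \eqref{eq.adj} shows that
$\lambda\approx1$. From $\bar F_t=-\overline{Eg}$ we get $|\bar K_t|\ls\delta$
and $|\varphi_t|\ls C\delta$. Moreover,
\[
 (\B_F-\B_{\bar F})\Gamma=(K-\bar K)\Gamma-(F-\bar F)(I_-\Gamma-I_+\Gamma)
\]
is bounded in $L^1_v$ by $2\|F-\bar F\|_{L^1_v}\|\Gamma\|_{L^1_v}$. So
$\|\mathcal R\|\ls C(\sqrt Z+\sqrt{DQ}+\delta)$ by Lemma \ref{lem.aux}.
Poincar\'e's inequality gives $\|b\|^2\ls CY$, and we conclude that
\begin{equation}\label{eq.y}
 \ddt\|y\|^2+c\|y\|^2\ls C\sqrt{DQ}\,\|y\|+C(Z+\delta).
\end{equation}

\emph{Step 3: Combination.} Let $\E=Y+A\|y\|^2$. Since
$\|z\|^2\ls2\|y\|^2+CY$, a large $A$ absorbs the term $C\|y\|^2$ coming from
\eqref{eq.Y}. With $A$ fixed, we use
$\sqrt{DQ}\,\|y\|\ls\eps Q+C_\eps D\|y\|^2$, the bound $Z\ls\eps Q+C_\eps d$,
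and $Y\ls CZ\ls CQ$. This proves \eqref{eq.E}. Gronwall's inequality and
\eqref{eq.basic} then give \eqref{eq.E1} and \eqref{eq.E2}.
\end{proof}

These bounds give compactness for the distance
\[
 \mathrm{dist}\big((\sigma,F),(\tilde\sigma,\tilde F)\big)
 =\|\sigma-\tilde\sigma\|_\infty+\int\sup_m|F-\tilde F|\,dv ,
\]
which dominates $\|K-\tilde K\|_\infty$ and $\|u-\tilde u\|_\infty$.

\begin{corollary}\label{cor.comp}
If $F$ and $\tilde F$ satisfy \eqref{eq.tail} and
$\iint\jv(F_m^2+\tilde F_m^2)\ls C$, then
\begin{equation}\label{eq.interp}
 \int\sup_m|F-\tilde F|\,dv\ls C\|F-\tilde F\|_{L^1}^{1/9}.
\end{equation}
For a family of solutions as above, with uniform constants and bounded $\E(0)$,
the maps $t\mapsto(\sigma,F)$ are uniformly equicontinuous for $\mathrm{dist}$
and take values in a fixed compact set.
\end{corollary}

\begin{proof}
Let $e(v)=\|F-\tilde F\|_{L^1_m}\ls C\jv^{-2}$. We have
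\[
 \sup_m|F-\tilde F|\ls Ce+Ce^{1/3}\|F_m-\tilde F_m\|_{L^2_m}^{2/3}.
\]
By H\"older's inequality, the integral of the last term is at most
\[
 C\Big(\int\jv^{-1/2}e^{1/2}\Big)^{2/3}
 \ls C\Big(\int\jv^{-7/6}e^{1/6}\Big)^{2/3}\ls C\Big(\int e\Big)^{1/9}.
\]
This proves \eqref{eq.interp}. It therefore suffices to prove compactness and
equicontinuity of $F$ in $L^1$, and by \eqref{eq.tail} even in $L^1_{\rm loc}$.
Now $F_v$ and $F_m$ are bounded in $L^1_{\rm loc}$. By \eqref{eq.F}, Lemma
\ref{lem.aux} and \eqref{eq.E2}, $F_t+Eg$ is bounded in $L^2$ on unit time
intervals. Finally, $\sigma$ is bounded in $H^1$ and
$\|\sigma_t\|_\infty\ls C\sqrt Q$.
\end{proof}

\subsection{Global existence of the solution}\label{sub.exist}

We prove Theorem \ref{thm.1}(i). By Theorem \ref{thm.2}, it is enough to
establish $(H_\Lambda)$ on $[0,T^*)$. Since $\rho_x^2\ls\rho\int f_x^2/f\,dv$,
the conditions $(H_B)$ and \eqref{eq.data} bound $\|\sigma_m\|$ and
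$\iint\jv g_m^2/g$ at $t=0$. Hence they bound $\E(0)$.

\emph{Step 1: Case \rm(b).} Consider the largest interval $[0,T)$ on which
$(H_{2B})$ holds. By \eqref{eq.H} and \eqref{eq.pinsker}, we have
$\|f(t)-f_0\|_{L^1}\ls C\sqrt\eta$. Regarding $F$ as a function of $x$, we
deduce that
\[
 \|F(t)-F(0)\|_{L^1}\ls C\int\min(\sqrt\eta,\jv^{-2})\,dv\ls C\eta^{1/4}.
\]
Since $dm\approx dx$, the bounds \eqref{eq.E2} and \eqref{eq.interp} also hold
in the variable $x$. They show that $K(t)-K(0)$ and $\sigma(t)-\sigma(0)$ tend
to zero with $\eta$, uniformly in $(t,x,v)$. For small $\eta$, $(H_{3B/2})$ thus
holds on $[0,T)$, and $T=T^*$ by continuity.

\emph{Step 2: Case {\rm(a)}, reduction to a force-free solution.} By
\eqref{eq.basic} and Jensen's inequality, the densities $\bar g(t)$ have bounded
second moment and are uniformly integrable. In particular, there is $r>0$ such
that they give mass at most $1/2$ to each interval of length $2r$. Hence
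$\bar K\gs r/2$ and $\bar K\approx\jv$ on $[0,T^*)$, with constants depending
only on $a,L,N,B$. Also $\bar\sigma=L/N-a$. Let
\[
 \Delta(t)=\mathrm{dist}\big((\sigma,F),(\bar\sigma,\bar F)\big).
\]
There are $\Delta_0>0$ and $\Lambda$, depending only on $a,L,N,B$, such that
$\Delta\ls\Delta_0$ implies $(H_\Lambda)$. The argument of Step 1 shows that
$\Delta(0)$ tends to zero with $\eta$. We claim that $\Delta<\Delta_0$ on
$[0,T^*)$ if $\eta$ is small.

If not, there are solutions with $\eta_n\to0$ and first times $t_n$ at which
$\Delta=\Delta_0$. Shift time so that $t_n$ becomes $0$, and assume that
$t_n\to\tau$. By Corollary \ref{cor.comp}, we have $\tau\in(0,\infty]$, and a
subsequence converges for $\mathrm{dist}$, locally uniformly on
$\mathcal I=[-\tau,0]\cap\R$. The limit satisfies
\begin{equation}\label{eq.contra}
 \Delta(0)=\Delta_0,\qquad \Delta(-\tau)=0\ \text{ if }\tau<\infty .
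\end{equation}
The coefficients in the divergence form of \eqref{eq.F} converge strongly, and
$\jv F_m$ converges weakly in $L^2$. So the limit solves \eqref{eq.lag} with
$E=0$ in the sense of distributions. By \eqref{eq.basic} and lower
semicontinuity, $g(t)$ is a density for each $t$, and
\begin{equation}\label{eq.fisher}
 \int_{\mathcal I}\Big(d^2+\iint\jv\frac{g_m^2}g\Big)dt<\infty,\qquad
 \|K_m\|_\infty+\|u_m\|_\infty\in L^2_{\rm loc}(\mathcal I).
\end{equation}
Moreover, $\bar g$ does not depend on $t$.

\emph{Step 3: Rigidity.} We show that, for this limit,
\[
 \mathcal H(t)=\iint g\log\frac g{\bar g}-\int\log\frac\sigma{\bar\sigma}\,dm
\]
does not increase. We have $g_t+\partial_m\mathfrak j=0$, where
$\mathfrak j=(v-u)g/\sigma-\mu J(g,g_m)$. By \eqref{eq.fisher},
$\jv^{-1}\mathfrak j^2/g$ is integrable on bounded time intervals. Mollify in
$m$ with a strictly positive kernel. Then $g^\eps/\bar g$ is bounded above and
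below, and
\[
 \ddt\iint g^\eps\log\frac{g^\eps}{\bar g}
 =\iint\frac{\mathfrak j^\eps g^\eps_m}{g^\eps}.
\]
Jensen's inequality gives
$(\mathfrak j^\eps)^2/g^\eps\ls(\mathfrak j^2/g)^\eps$, and likewise for
$g_m^2/g$ and $g\log g$. So we may let $\eps\to0$, and as in \eqref{eq.H} we
obtain $\ddt\mathcal H=-D\ls0$.

Note that $\mathcal H\gs0$, with equality only if $\Delta=0$. If $\tau<\infty$,
then $\mathcal H(0)\ls\mathcal H(-\tau)=0$, which contradicts
\eqref{eq.contra}. If $\tau=\infty$, then \eqref{eq.E1} passes to the limit and
gives
\[
 \|\sigma_m(t)\|^2\ls C\int_{-\infty}^te^{-c(t-s)}d(s)\,ds\to0
 \qquad\text{as }t\to-\infty .
\]
For each $v$ we have
$\|g-\bar g\|_{L^\infty_m}^2\ls N\bar g\int g_m^2/g\,dm$, and therefore
\begin{equation}\label{eq.lsi}
 \mathcal H\ls\iint\frac{(g-\bar g)^2}{\bar g}+C\|\sigma_m\|^2
 \ls C\iint\frac{g_m^2}g+C\|\sigma_m\|^2 .
\end{equation}
By \eqref{eq.fisher}, $\mathcal H$ tends to zero along a sequence of times going
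to $-\infty$. Again $\mathcal H(0)=0$, a contradiction. This proves the claim
and Theorem \ref{thm.1}(i). \qed

\section{Thermalization for large data}\label{sec.therm}

Let $f$ satisfy $(H_\Lambda)$ on $[0,\infty)$. Constants may now depend on $f_0$
and $V$. The function $d$ is uniformly continuous, and $d^2\ls CD$ is
integrable. So $d\to0$, and \eqref{eq.aux2} and \eqref{eq.E2} give
\begin{equation}\label{eq.small}
 \lim_{t\to\infty}\int_t^{t+1}\big(Z+\|K_m\|_\infty^2+\|u_m\|_\infty^2\big)=0 .
\end{equation}
If $V$ is constant, then $\bar g$ is conserved, and $\|\sigma_m\|\to0$ by
\eqref{eq.E1}. The nonincreasing function $\mathcal H$ tends to zero by
\eqref{eq.lsi}, and Pinsker's inequality gives $f\to\hat f_0$ in $L^1$. From now
on $V$ is not constant. Being periodic, $V$ then has a nonconstant derivative.

\subsection{Convergence to the Gibbs state}

\emph{Step 1: Limit points.} Let $t_n\to\infty$. By Corollary \ref{cor.comp}, a
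subsequence of $(\sigma,F,X)(t_n+\cdot)$ converges locally uniformly, with $X$
taken modulo $L$. In the limit, $F$ does not depend on $m$, $\sigma$ does not
depend on $t$, and $X=X^0(m)+s(t)$ with $s'=u$ and $s(0)=0$. The viscous flux
disappears by \eqref{eq.small}, so that $F_t+Eg=P\,(1/\sigma)_m$. Separating the
average in $m$, we find
\[
 F_t+\bar Eg=0,\qquad (E-\bar E)\,g=P\,(1/\sigma)_m .
\]
By the first equation, $g(t)$ is a translate of $g(0)$ and $u'=\bar E$. Since
$E(t,\cdot)$ is not constant, the second gives $g=\beta'P$ and
$(1/\sigma)_m=\beta'(E-\bar E)$ for some $\beta'>0$. As $P_v=-(v-u)g$, it
follows that $g=M_{\beta'}(v-u)$, and $\beta'$ does not depend on $t$.

Hence $E-\bar E$ does not depend on $t$. So $V'(\cdot+s(t))-V'$ is a constant,
which is zero by periodicity. The periods of $V'$ form a discrete set, and thus
$s\equiv0$, $u\equiv0$ and $\bar E\equiv0$. Every limit point is therefore a
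Gibbs state:
\begin{equation}\label{eq.limit}
 g=M_{\beta'},\qquad (1/\sigma)_m=\beta'E .
\end{equation}

\emph{Step 2: The drift of fast rods.} At each time, let $\pi^\pm$ and
$\zeta^\pm$ be the unique periodic solutions of
\[
 \frac{\pi^\pm}\sigma=1\pm\mu\pi^\pm_m,\qquad
 \pm\zeta^\pm_m+\frac{\zeta^\pm}{\mu\sigma}+E=c^\pm
 :=\frac{\int E\pi^\pm\,dm}{\int\pi^\pm\,dm}.
\]
At a minimum point $\pi^\pm=\sigma$, so $\pi^\pm>0$. Multiplying the second
equation by $\pi^\pm$ shows that $\int\zeta^\pm/\mu\,dm=0$. Thus there are
periodic functions $\gamma^\pm$ of mean zero with $\mu\gamma^\pm_m=\zeta^\pm$.
The variation of constants formula shows that $c^\pm$, $\zeta^\pm$ and
$\gamma^\pm$ are bounded Lipschitz functions of $(\sigma,E)$ for the uniform
norm. In particular, $|\gamma_t^\pm|\ls C(1+\sqrt Q)$.

At a state \eqref{eq.limit}, $\sigma$ and hence $\pi^\pm$ are not constant, and
\[
 \beta'\int E\pi^\pm=-\int\frac{\pi_m^\pm}\sigma
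 =-\int\frac{\pi^\pm_m}{\pi^\pm}(1\pm\mu\pi^\pm_m)
 =\mp\int\mu\frac{(\pi^\pm_m)^2}{\pi^\pm}.
\]
So $\pm c^\pm<0$ on the compact set of limit points. Consequently
$\pm c^\pm(t)\ls-c<0$ for all large $t$.

\emph{Step 3: No energy is lost.} Let $\chi(v)$ be a smooth cut-off function
which vanishes on a large interval and equals $1$ near infinity. Put
\[
 \Psi=\Big(1+\chi(v)\frac{\gamma^\pm(t,m)}{|v|}\Big)\cosh v
 \qquad\text{for }\pm v\gs0,
\]
so that $\Psi\approx\cosh v$. By \eqref{eq.lag},
\[
 \ddt\iint\Psi g=\iint g\Big[\Psi_t+E\Psi_v+\frac{v-u}\sigma\Psi_m
 +K(\mu\Psi_m)_m+2\mu K_m\Psi_m\Big].
\]
Since $|K-|v||\ls\Lambda$ and $|K_m|\ls C\sqrt Q$, the bracket equals
\[
 \Big(\pm E\pm\frac{\zeta^\pm}{\mu\sigma}+\zeta_m^\pm
 +O\Big(\frac{1+\sqrt Q}\jv\Big)\Big)\cosh v
 =\Big(\pm c^\pm+O\Big(\frac{1+\sqrt Q}\jv\Big)\Big)\cosh v .
\]
For large $t$ and every $A\gs1$, we thus have
\[
 \ddt\iint\Psi g\ls\Big(-c+\frac{C(1+\sqrt Q)}A\Big)\iint\Psi g+C_A(1+\sqrt Q).
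\]
Taking $A$ large and using \eqref{eq.E2}, we see that $\iint g\cosh v$ is
bounded on $[0,\infty)$. Hence every limit point has energy $W$, and so it
equals $f_*$. This proves \eqref{eq.weak}.

\subsection{The exponential rate}

Let $\kappa>\beta/4$, which makes all integrals below finite. We return to the
variable $x$ and construct a modified energy, as is customary in hypocoercivity
\cite{DMS,Vi}. Write
\[
 M=M_\beta,\qquad g=M(1+h),\qquad r=\rho-\rho_*,\qquad p=1/\sigma,\qquad
 \bar h=\frac1N\int\rho h\,dx .
\]
Let $p_*$ correspond to $\rho_*$, so that $p_*'=-\beta\rho_*V'$. In this
subsection $(\cdot,\cdot)$ and $|\cdot|$ refer to $L^2(M\,dv)$. We put
$\|h\|^2=\int|h|^2dx$ and $\|h\|_+=\|\jv^{1/2}h\|$, and
\begin{gather*}
 o=\|r\|_\infty+\|u\|_\infty,\qquad
 \Upsilon=o\,(\|h\|_+^2+\|r\|^2)+\|K_x\|_\infty^2\|h\|^2,\\
 e^2=\|h_x\|_+^2+\Upsilon .
\end{gather*}
By \eqref{eq.weak} we have $o\to0$, and we take $t$ so large that $o\ls1$. Note
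that $(h,1)=0$, $(h,v)=u$, $\sup_v|K_x(v)|\ls C|h_x|$ and
$\|h-\bar h\|_+\ls C\|h_x\|_+$. Equation \eqref{eq.main} becomes
\begin{equation}\label{eq.h}
\begin{aligned}
 &\partial_t(\rho h)+\partial_x\big((\rho u+p(v-u))h\big)
  -\rho V'(h_v-\beta vh)+\Sigma\\
 &\qquad=\partial_x\Big(\frac\mu\rho\big(Kh_x-K_x(1+h)\big)\Big),
\end{aligned}
\end{equation}
where
\[
 \Sigma=(p_x+\beta\rho V')v-(pu)_x=\partial_x\big((p-p_*)v-pu\big)+\beta rV'v .
\]

\emph{Step 1: Energy estimates.} For a weight $\psi(x,v)$, multiplication by
$\psi hM$ gives
\begin{align*}
 \frac12\ddt\iint\rho\psi h^2M
 ={}&\frac12\iint\big[(\rho u+p(v-u))\psi_x-\rho V'\psi_v\big]h^2M
 -\iint\Sigma\psi\Big(h+\frac{h^2}2\Big)M\\
 &-\iint\frac\mu\rho\big(Kh_x-K_x(1+h)\big)(\psi h)_xM .
\end{align*}
First take $\psi=1$. Since
$p_x+\beta\rho V'=\rho\,\partial_x(\Phi'(\rho)-\Phi'(\rho_*))$, we have
$\iint\Sigma hM=\ddt\int\Phi(\rho|\rho_*)$ in the notation of the appendix. Also
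$-\int K_xh_xM\,dv=2\int F_x^2\,dv\gs0$. The term $\Sigma h^2$ is integrated by
parts, using the second form of $\Sigma$. For
$\mathcal L=\frac12\int\rho|h|^2+\int\Phi(\rho|\rho_*)\approx\|h\|^2+\|r\|^2$
we obtain
\begin{equation}\label{eq.L}
 \ddt\mathcal L+c\|h_x\|_+^2\ls C\Upsilon .
\end{equation}
Next take $\psi=p_*'\tanh v$ and let $\C_0=\frac12\iint\rho\psi h^2M$. The
leading term is $\frac12\iint p_*p_*''\,v\tanh v\,h^2M$. Up to an error
$C\|h\|_+\|h_x\|_+$, it equals
\[
 -\frac12\int(p_*')^2dx\int v\tanh v\,\bar h^2M\,dv .
\]
Treating both terms in $\Sigma$ by integration by parts, we get
\begin{equation}\label{eq.C0}
 \ddt\C_0+c\|h\|_+^2\ls C(\|h\|^2+\|r\|^2+e^2).
\end{equation}

\emph{Step 2: The equation for the undamped part.} Expand
\[
 \bar h=\beta\bar u\,v+\frac\theta2(\beta v^2-1)+h^\perp,
\]
where $h^\perp$ is orthogonal to the polynomials of degree at most two. Denote
by $O(e)$ any term whose integral against each $\xi\in H^1(\T_L)$ is bounded in
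$H^{-1}_M$ by $Ce\|\xi\|_{H^1}$; the spaces $H^{\pm1}_M$ are recalled in the
appendix. The right-hand side of \eqref{eq.h} is $O(e)$. So are the quadratic
terms on the left, and the errors made in replacing $h,u$ by $\bar h,\bar u$
outside the time derivative. Since
$p-p_*=\rho_*\Phi''(\rho_*)r+O(r^2)$ and $\Phi''(\rho_*)\rho_*'=-\beta V'$, we
find
\begin{equation}\label{eq.macro}
 \partial_t(\rho h)=\rho_*V'h^\perp_v-v\rho_*q_x+O(e),\qquad
 q=\Phi''(\rho_*)r-\beta\theta V .
\end{equation}
As $\int\rho_*V'=0$, integration in $x$ gives
$\|h_t^\perp\|_{H^{-1}_M}\ls Ce$ and $|\ddt\bar u|\ls C(e+\|r\|)$.

\emph{Step 3: Correctors.} Let $\Xi=\partial_v\mathsf A^{-1}h^\perp$, with
$\mathsf A$ as in the appendix. Then $(h^\perp_v,\Xi)=|h^\perp|^2$,
$(v,\Xi)=0$, $\|\Xi\|_{H^1_M}\ls C|h^\perp|$ and $|\Xi_t|\ls Ce$. Let $\xi$ be
the primitive of $r$ with mean zero, and define
\[
 \C_1=-\int V'\rho\,(h,\Xi)\,dx,\qquad
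 \C_2=-\int\frac{\rho u}{\rho_*}\,\xi\,dx,\qquad
 \C_3=\bar u\int r\rho_*'\,dx .
\]
By \eqref{eq.macro},
\[
 \ddt\C_1+|h^\perp|^2\int\rho_*(V')^2\ls Ce\|h\| .
\]
Pairing \eqref{eq.macro} with $v$ gives
$\partial_t(\rho u)=-\beta^{-1}\rho_*q_x+O(e)$. The equality of the energies of
$f$ and $f_*$ reads $\int Vr=-N\theta/(2\beta)$, so that
\[
 \int qr=\int\Phi''(\rho_*)r^2+\frac{N\theta^2}2 .
\]
Moreover, $\xi_t$ has mean zero, $\|\xi_t\|\ls C\|h\|$ and
$\|\rho u/\rho_*-\bar u\|\ls Ce$. Hence
\[
 \ddt\C_2+c(\|r\|^2+\theta^2)\ls Ce(\|h\|+\|r\|).
\]
Finally, $\ddt\int r\rho_*'=\int\rho u\rho_*''$ differs from
$-\bar u\int(\rho_*')^2$ by at most $Ce$, and so
\[
 \ddt\C_3+c\bar u^2\ls C\|r\|^2+Ce(\|h\|+\|r\|).
\]
Let $\C=\C_1+\C_2+\eps\C_3+\eps^2\C_0$ with $\eps$ small. These three
inequalities and \eqref{eq.C0} give
\[
 \ddt\C+c(\|h\|_+^2+\|r\|^2)\ls Ce^2,\qquad |\C|\ls C\mathcal L .
\]
For small $\eps'$, put $\tilde{\mathcal L}=\mathcal L+\eps'\C\approx\mathcal L$.
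By \eqref{eq.L} and $o\to0$, we have
$\ddt\tilde{\mathcal L}\ls(-c+C\|K_x\|_\infty^2)\tilde{\mathcal L}$ for large
$t$. In view of \eqref{eq.small}, this proves \eqref{eq.exp} and completes the
proof of Theorem \ref{thm.3}. \qed

\section{Local well-posedness for large data}\label{sec.local}

\subsection{A priori estimates}

We work with \eqref{eq.lag}. Fix $\kappa_0\in(0,\kappa)$ and $\nu>0$, and let
\[
 \varpi=e^{(\kappa_0-\nu t)(1+v^2)}\qquad\text{for }0\ls t\ls\kappa_0/(2\nu).
\]
In this section $|h|_k=\|\jv^k\varpi h\|_{L^2_v}$, and $\|h\|_k$ is the $L^2_m$
norm of $|h|_k$. The index $k=0$ is omitted. Let
$\sD(h)=\|h_m\|_{1/2}^2+\|h\|_1^2$. Integration by parts in $v$ and
interpolation give
\begin{equation}\label{eq.w}
 |h|_1\ls C|h_v|,\qquad
 \sup_m|h|_{1/2}^2\ls\eps\sD(h)+C_\eps\|h\|^2 .
\end{equation}
The function $K[h]$ is bounded by $C\jv|h|$, and by $C|h|$ if $\int h\,dv=0$.
Thus, if $\int\tilde h\,dv=0$,
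\begin{equation}\label{eq.J}
 |J(h,\tilde h)|_{-1/2}\ls C|h|\,|\tilde h|_{1/2},\qquad
 |J(h,\tilde h)|\ls C|h|\,|\tilde h|\ \text{ if also }\int h\,dv=0 .
\end{equation}
Derivatives and differences of solutions satisfy a linear equation of the form
\begin{equation}\label{eq.lin}
 h_t+Eh_v=\partial_m\big(\mu J(g,h_m)+R_1\big)+R_0,
\end{equation}
in which $h$, $R_0$ and $R_1$ have zero integral in $v$.

\begin{lemma}\label{lem.lin}
Assume $(H_\Lambda)$ and $\|E\|_\infty+\sup_m|g|\ls B$. For large $A$, the
functional $\sN(h)=\|h\|^2+A\iint\omega(I_-h)^2\approx\|h\|^2$ satisfies
\[
 \ddt\sN(h)+c\sD(h)\ls C\big(\|h\|^2+\|R_1\|_{-1/2}^2+\|R_0\|^2\big).
\]
This remains true without the sign condition on $g$, provided that
$\int g\,dv=1$ and that $\sup_m\int\jv|g-g_0|\,dv$ is small for some probability
density $g_0$ satisfying $(H_\Lambda)$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ denote the right-hand side. The function $\phi=I_-h$ solves
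\[
 \phi_t+E\phi_v=\partial_m(\mu\B_F\phi_m+I_-R_1)+I_-R_0 .
\]
Multiplying by $\omega\phi$ and using \eqref{eq.coerc}, we get
$\ddt\iint\omega\phi^2+c\iint\jv^2\phi_m^2\ls C\mathcal S$.

Now multiply \eqref{eq.lin} by $\varpi^2h$. The time derivative of $\varpi$ and
the term $\mu Kh_m$ produce $c\sD(h)$. The force produces at most
$C\|h\|\|h\|_1$. Since $\sup_v|K[h_m](v)|\ls C\|\jv\phi_m\|_{L^2_v}$, we obtain
\[
 \ddt\|h\|^2+c\sD(h)\ls C\iint\jv^2\phi_m^2+C\mathcal S .
\]
Adding $A$ times the first inequality proves the estimate. Under the last
assumption of the lemma, $K$ stays comparable to $\jv$, and $\B_F-\B_{F_0}$ is
small as an operator from $\jv^{-1}L^2$ to $L^2$. So the same proof applies.
\end{proof}

With $\partial^\alpha$ denoting derivatives in $(m,v)$, let
\[
 \sM_s=1+\|\sigma\|_{H^s}^2+\sum_{|\alpha|\ls s}\|\partial^\alpha g\|^2,\qquad
 \sD_s=\sum_{|\alpha|\ls s}\sD(\partial^\alpha g),\qquad
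 \sG=\sup_m|\nabla g|_{1/2}.
\]
By \eqref{eq.w} and the Sobolev inequality in $m$, we have
$\sup_m|g|_{1/2}\ls C\sG$ and $\sG^2\ls C\min(\sM_2,\sD_1)$. Let
$\sN_s\approx\sM_s$ be obtained from $\sM_s$ on replacing
$\|\partial^\alpha g\|^2$ by $\sN(\partial^\alpha g)$ for $\alpha\ne0$.

\begin{lemma}\label{lem.high}
Let $s\gs2$. On an interval where $(H_\Lambda)$ holds and $\sM_{s-1}$ is
bounded,
\[
 \ddt\sN_s+c\sD_s\ls C(1+\sG^2)\sN_s .
\]
\end{lemma}

\begin{proof}
Multiplying \eqref{eq.lag} by $\varpi^2g$ gives
\begin{equation}\label{eq.zero}
 \ddt\|g\|^2+c\sD(g)\ls C(1+\|K_m\|_\infty^2)\|g\|^2 .
\end{equation}
Also $\ddt\|\sigma\|_{H^s}^2\ls C(\sM_s\sD_s)^{1/2}$. For $1\ls|\alpha|\ls s$,
the function $h=\partial^\alpha g$ solves \eqref{eq.lin} with
$R_0=-[\partial^\alpha,E]g_v$. The term $R_1$ is a linear combination of
$\partial^\alpha((v-u)g/\sigma)$ and of the expressions
\[
 \partial^{\alpha_0}\mu\;J(\partial^{\alpha_1}g,\partial^{\alpha_2}g),\qquad
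 |\alpha_0|+|\alpha_1|+|\alpha_2|\ls s+1,\quad 1\ls|\alpha_2|\ls s .
\]
By Lemma \ref{lem.lin}, it suffices to bound $\|R_1\|_{-1/2}+\|R_0\|$ by
$\eps\sD_s^{1/2}+C_\eps(1+\sG)\sM_s^{1/2}$.

We use \eqref{eq.J}. If $|\alpha_1|,|\alpha_2|\ls1$, the expression is bounded
by $C\|\mu\|_{H^s}\sG$ when $\alpha_1=0$, and by $C\sG^2\ls C\sG\sM_s^{1/2}$
otherwise. In the remaining cases, we estimate the higher of the two derivatives
of $g$ in $L^\infty_m$ by \eqref{eq.w}. The other two factors have total order
at most $s-1$, so their product is bounded in $L^2_m$.

In $\partial^\alpha((v-u)g/\sigma)$, the terms with $s$ derivatives on
$1/\sigma$ or $u/\sigma$ are bounded by $C\sG\sM_s^{1/2}$. In the other terms,
and in $R_0$, we apply \eqref{eq.w} to the factor containing $g$, noting that
$E$ is bounded in $H^s$.
\end{proof}

\subsection{Existence and uniqueness of the local solution}

\emph{Step 1: Uniqueness.} Consider two solutions, and denote their difference
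by $(\dot\sigma,\dot X,\dot g)$. Then $\dot g$ solves \eqref{eq.lin} with the
coefficients of the first solution, with $R_0=-(E_1-E_2)\partial_vg_2$ and
\[
 R_1=(\mu_1-\mu_2)J(g_2,\partial_mg_2)+\mu_1J(\dot g,\partial_mg_2)
 -\frac{v-u_1}{\sigma_1}g_1+\frac{v-u_2}{\sigma_2}g_2 .
\]
By \eqref{eq.J},
\begin{equation}\label{eq.diff}
 \|R_1\|_{-1/2}+\|R_0\|\ls C(\|\dot\sigma\|+\|\dot X\|+\|\dot g\|_{1/2}),
\end{equation}
where $C$ depends only on $\Lambda$ and $\sM_2$. Moreover,
$\|\dot\sigma_t\|+\|\dot X_t\|\ls C\sD(\dot g)^{1/2}$. By Lemma \ref{lem.lin}
and \eqref{eq.w}, the quantity $U=\sN(\dot g)+\|\dot\sigma\|^2+\|\dot X\|^2$
satisfies $U'\ls CU$. Uniqueness follows.

\emph{Step 2: The iteration.} Start from the data. Given $(\sigma^n,X^n,g^n)$
with $\int g^n\,dv=1$, solve
\[
 g^{n+1}_t+E^ng_v^{n+1}+\partial_m\Big(\frac{v-u^n}{\sigma^n}g^n\Big)
 =\partial_m\big(\mu^nJ(g^n,g_m^{n+1})\big),
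\]
and then $\sigma_t^{n+1}=u_m^{n+1}$ and $X^{n+1}_t=u^{n+1}$. The function
$g^{n+1}-g_0$ has to solve \eqref{eq.lin} with zero data. We use the theorem of
Lions \cite[Ch.~III, Th.~1.1]{Li}: if a pre-Hilbert space $\mathbb D$ is
continuously embedded in a Hilbert space $\mathbb H$, then a bilinear form on
$\mathbb H\times\mathbb D$ which is continuous in its first argument and
coercive on $\mathbb D$ represents every continuous linear form on $\mathbb D$.
Here $\mathbb H$ is normed by $(\int_0^T\sD)^{1/2}$, and $\mathbb D$ consists of
smooth compactly supported functions with zero integral in $v$ which vanish at
$t=T$. The equation is tested in the scalar product associated with
$e^{-Ct}\sN$, and the proof of Lemma \ref{lem.lin} gives coercivity. Difference
quotients give smoothness; there is room for translations in $v$ because
$\kappa_0<\kappa$ is arbitrary.

\emph{Step 3: Convergence.} The proof of Lemma \ref{lem.high} applies to the
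iterates, with an additional term $\eps\sD_s^n$ on the right. For $s=2$ and
small $T$, it gives by induction a uniform bound on
$\sup_{[0,T]}\sM_2^n+\int_0^T\sD_2^n$. Lemma \ref{lem.lin} then gives
$\|g^{n+1}-g_0\|^2\ls CT$. By interpolation, $g^{n+1}$ and $\sigma^{n+1}$ stay
uniformly close to the data, as the induction requires. The estimates for
$s\gs3$ are linear in the highest norms and hold on the same interval. By
\eqref{eq.diff}, the scheme is a contraction for $\sup U+\int\sD(\dot g)$ if $T$
is small. The limit solves \eqref{eq.lag}, with all $\sM_s$ bounded. Since
\eqref{eq.zero} also holds for the negative part of $g$, we have $g\gs0$.

\subsection{The continuation criterion}

Suppose that $(H_\Lambda)$ holds on a bounded interval $[0,T)$ on which $\varpi$
is defined. By Proposition \ref{prop.main}, $\|\sigma_m\|$ is bounded and
$Q\in L^1(0,T)$. By \eqref{eq.zero} and \eqref{eq.aux2}, $\|g\|$ is bounded and
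$\sD(g)\in L^1(0,T)$. The first derivatives of the viscous flux are
\begin{align*}
 \partial_m(\mu J(g,g_m))&=\mu Kg_{mm}+\mu_mKg_m-g\,(I_-\Gamma-I_+\Gamma),\\
 \partial_v(\mu J(g,g_m))&=\mu Kg_{mv}+\mu\big((2F-1)g_m-K_mg_v-2F_mg\big).
\end{align*}
In the norm $\|\cdot\|_{-1/2}$, the terms after the leading ones, as well as
$\nabla((v-u)g/\sigma)$, are bounded by
\[
 C\sG+C\big(\sqrt Q+\|g_m\|\big)\sM_1^{1/2}.
\]
Here we used $\sup_v|F_m(v)|\ls C|g_m|$ and $\sup_m|g|\ls C\sM_1^{1/2}$. We
multiply the differentiated equations by $\varpi^2\nabla g$ and apply
\eqref{eq.w} to $\sG$. This gives
\[
 \ddt\sM_1+c\sD_1\ls C\big(1+Q+\sD(g)\big)\sM_1 .
\]
Hence $\sM_1$ is bounded, and $\sG^2\ls C\sD_1$ is integrable. By Lemma
\ref{lem.high} and induction, every $\sM_s$ is bounded on $[0,T)$.

The condition $(H_\Lambda)$ holds on compact subintervals of the interval of
existence. So these bounds, together with uniqueness, show that the regularity
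persists for every $\kappa_0<\kappa$ and all small $\nu$. The solution is
therefore a smooth solution. If $T^*<\infty$ and $(H_\Lambda)$ holds on
$[0,T^*)$, the same bounds show that $f(t)$ has a limit in $\G_\kappa$ as
$t\to T^*$. The solution can then be continued, which is a contradiction.
Theorem \ref{thm.2} is proved. \qed

\appendix
\section{Gibbs states and Gaussian weights}

With $p=\rho/(1-a\rho)$, we have $\Phi'=\log p+ap+1$ and
$\Phi''=\rho^{-1}(1-a\rho)^{-2}$. So $\Phi'$ is an increasing bijection from
$(0,1/a)$ onto $\R$. For each $\beta>0$, \eqref{eq.gibbs} thus defines a unique
density $\rho_\beta$ of mass $N$, which depends continuously on $\beta$. In the
mass coordinate its equation reads $(1/\sigma)_m=\beta E$.

By convexity, $\rho_\beta$ minimizes $\int(\Phi(\rho)+\beta V\rho)$ among the
continuous densities of mass $N$ with $0<a\rho<1$. Hence $\int V\rho_\beta$ is
nonincreasing in $\beta$, and it tends to the infimum of $\int V\rho$ over these
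densities as $\beta\to\infty$. The energy $N/(2\beta)+\int V\rho_\beta$
decreases strictly from $+\infty$ to this infimum. It therefore takes the value
$W(f_0)$ exactly once.

Let $\Phi(\rho|\rho_*)=\Phi(\rho)-\Phi(\rho_*)-\Phi'(\rho_*)(\rho-\rho_*)$. If
$f$ and $f_*$ have the same mass and energy, then $\Phi''\gs1/\rho$ and
Pinsker's inequality give
\begin{equation}\label{eq.pinsker}
 S(f)-S(f_*)=\iint f\log\frac g{M_\beta}+\int\Phi(\rho|\rho_*)
 \gs\iint f\log\frac f{f_*}\gs\frac{\|f-f_*\|_{L^1}^2}{2N}.
\end{equation}

Finally, let $H^1_M$ be the space of $\psi$ with $\psi,\psi_v\in L^2(M\,dv)$,
and let $H^{-1}_M$ be its dual. Multiplication by $\jv$ is bounded from $H^1_M$
to $L^2(M\,dv)$. By duality, $\jv$ and $\partial_v$ are bounded from
$L^2(M\,dv)$ to $H^{-1}_M$. The Ornstein--Uhlenbeck operator
$\mathsf A=(\beta v-\partial_v)\partial_v$ has the eigenvalue $\beta k$ on the
$k$-th normalized Hermite polynomial $h_k$, and
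$\partial_vh_k=\sqrt{\beta k}\,h_{k-1}$. Hence, on functions orthogonal to the
constants, $\partial_v\mathsf A^{-1}$ is bounded from $H^{-1}_M$ to
$L^2(M\,dv)$ and from $L^2(M\,dv)$ to $H^1_M$.

\begin{thebibliography}{99}

\bibitem{BDDD} A. Bastianello, A. De Luca, B. Doyon and J. De Nardis,
\emph{Thermalization of a trapped one-dimensional Bose gas via diffusion},
Phys. Rev. Lett. \textbf{125} (2020), 240604.

\bibitem{BBEP} J. Berendsen, M. Burger, V. Ehrlacher and J.-F. Pietschmann,
\emph{Strong solutions and weak-strong stability in a system of
cross-diffusion equations}, arXiv:1812.10711.

\bibitem{BCDF} B. Bertini, M. Collura, J. De Nardis and M. Fagotti,
\emph{Transport in out-of-equilibrium XXZ chains: exact profiles of charges and
currents}, Phys. Rev. Lett. \textbf{117} (2016), 207201.

\bibitem{BCD} L. Biagetti, G. Cecile and J. De Nardis, \emph{Three-stage
thermalisation of a quasi-integrable system}, arXiv:2307.05379.

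\bibitem{BDS} C. Boldrighini, R. L. Dobrushin and Yu. M. Sukhov,
\emph{One-dimensional hard rod caricature of hydrodynamics}, J. Stat. Phys.
\textbf{31} (1983), 577--616.

\bibitem{BS} C. Boldrighini and Yu. M. Suhov, \emph{One-dimensional hard-rod
caricature of hydrodynamics: ``Navier--Stokes correction'' for local
equilibrium initial states}, Comm. Math. Phys. \textbf{189} (1997), 577--590.

\bibitem{BD} D. Bresch and B. Desjardins, \emph{Existence of global weak
solutions for a 2D viscous shallow water equations and convergence to the
quasi-geostrophic model}, Comm. Math. Phys. \textbf{238} (2003), 211--223.

\bibitem{Bu} V. B. Bulchandani, \emph{Revised Enskog equation for hard rods},
J. Stat. Mech. (2024), 043205.

\bibitem{CBM} X. Cao, V. B. Bulchandani and J. E. Moore, \emph{Incomplete
thermalization from trap-induced integrability breaking: lessons from classical
hard rods}, Phys. Rev. Lett. \textbf{120} (2018), 164101.

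\bibitem{CDY} O. A. Castro-Alvaredo, B. Doyon and T. Yoshimura, \emph{Emergent
hydrodynamics in integrable quantum systems out of equilibrium}, Phys. Rev. X
\textbf{6} (2016), 041065.

\bibitem{DBD} J. De Nardis, D. Bernard and B. Doyon, \emph{Hydrodynamic
diffusion in integrable systems}, Phys. Rev. Lett. \textbf{121} (2018), 160603.

\bibitem{DV} L. Desvillettes and C. Villani, \emph{On the trend to global
equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann
equation}, Invent. Math. \textbf{159} (2005), 245--316.

\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, \emph{Hypocoercivity
for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc.
\textbf{367} (2015), 3807--3828.

\bibitem{DS} B. Doyon and H. Spohn, \emph{Dynamics of hard rods with initial
domain wall state}, J. Stat. Mech. (2017), 073210.

\bibitem{DY} B. Doyon and T. Yoshimura, \emph{A note on generalized
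hydrodynamics: inhomogeneous fields and other concepts}, SciPost Phys.
\textbf{2} (2017), 014.

\bibitem{HL} C. Hao and H.-L. Li, \emph{Well-posedness for a multidimensional
viscous liquid-gas two-phase flow model}, SIAM J. Math. Anal. \textbf{44}
(2012), 1304--1332.

\bibitem{HB} K. Hopf and M. Burger, \emph{On multi-species diffusion with size
exclusion}, arXiv:2110.06068.

\bibitem{HBDD} F. H\"ubner, L. Biagetti, J. De Nardis and B. Doyon,
\emph{Diffusive hydrodynamics of hard rods from microscopics},
arXiv:2503.07794.

\bibitem{HD} F. H\"ubner and B. Doyon, \emph{Existence and uniqueness of
solutions to the generalized hydrodynamics equation}, arXiv:2411.04922.

\bibitem{IS} C. Imbert and L. Silvestre, \emph{Regularity for the Boltzmann
equation conditional to macroscopic bounds}, arXiv:2005.02997.

\bibitem{Ka} Ya. I. Kanel', \emph{On a model system of equations of
one-dimensional gas motion}, Differ. Uravn. \textbf{4} (1968), 721--734.

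\bibitem{KWW} T. Kinoshita, T. Wenger and D. S. Weiss, \emph{A quantum Newton's
cradle}, Nature \textbf{440} (2006), 900--903.

\bibitem{Li} J.-L. Lions, \emph{\'Equations diff\'erentielles
op\'erationnelles et probl\`emes aux limites}, Springer, Berlin, 1961.

\bibitem{Pe} J. K. Percus, \emph{Exact solution of kinetics of a model
classical fluid}, Phys. Fluids \textbf{12} (1969), 1560--1563.

\bibitem{Sp} H. Spohn, \emph{Hydrodynamical theory for equilibrium time
correlation functions of hard rods}, Ann. Physics \textbf{141} (1982),
353--364.

\bibitem{Vi} C. Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc.
\textbf{202} (2009), no.~950.

\end{thebibliography}

\end{document}
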